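\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}

\newcommand{\F}{\mathsf{F}}
\newcommand{\Fb}{\overline{\F}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\nada}{\varnothing}
\DeclareMathOperator{\Base}{Base}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\visit}{visit}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\store}{store}
\DeclareMathOperator{\serve}{serve}

\begin{document}

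\title{Coalgebraic Automata Theory: The Cost and Scope of Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many states are needed to turn an alternating parity coalgebra automaton into a nondeterministic one. For $n$ states and index $k$ the answer is $n^{(1+o(1))(n+h(n-h))}$, where $h=\lfloor k/2\rfloor$. For unrestricted index it is $(\sqrt{e}\,n/2)^{n^2/4+O(n)}$. The upper bound holds for every functor that preserves weak pullbacks, and the lower bound for every such functor with nontrivial branching.

We also examine the hypothesis on the functor. A finitary functor $\F$ preserves weak pullbacks if and only if alternation can be removed for $2\times\Id\times\F$. For $\F$ alone the equivalence fails: alternation can be removed for coloured systems with weights in $\mathbb{Z}_2$.
\end{abstract}

\maketitle

\section{Introduction}

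Alternating automata are convenient for specifying ongoing behaviour, whereas emptiness tests and projections call for nondeterministic ones. A result that converts the first kind into the second is known as a simulation theorem. Kupke and Venema \cite{KV} proved such a theorem for automata operating on the coalgebras of a set functor $\F$. If $\F$ preserves weak pullbacks, then an alternating parity $\F$-automaton with $n$ states and index $k$ has a nondeterministic equivalent with $2^{O(n^2+nk\log(nk))}$ states and index $O(nk)$. They closed their paper with the belief that the hypothesis on $\F$ is essential. Here we ask how many states are really needed, and in what sense the hypothesis is.

To state the results we need some terminology. Let $s_\F(n,k)$ be the least number such that every alternating parity $\F$-automaton with at most $n$ states and index at most $k$ has a nondeterministic parity equivalent with at most that many states. Put
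\[
h=\lfloor k/2\rfloor,\qquad h_i=\min(\lfloor i/2\rfloor,h),\qquad
M(n,k)=\frac{(h_1+\dots+h_n)!}{h_1!\cdots h_n!}.
\]
Functors are taken in the standard form of Convention~\ref{c:std}. We call $\F$ \emph{branching} if $|\F1|\ge2$ and $\F\{0,1\}\ne\F\{0\}\cup\F\{1\}$. Binary trees with two labels, unlabelled graphs and labelled Markov chains are examples. Among the finitary functors that preserve weak pullbacks, the condition excludes only those describing words and those for which all states are bisimilar.

\begin{maintheorem}\label{t:size}
Let $\F$ preserve weak pullbacks, and let $2\le k\le n$.
\begin{enumerate}[\rm(1)]
\item $s_\F(n,k)\le n^n M(n,k)\,k^{O(n)}$, and this bound is met with index $O(nk)$.
\item If $\F$ is branching, then $s_\F(n,k)\ge n^n M(n,k)\,(k\log n)^{-O(n)}$.
\end{enumerate}
The implied constants are absolute. Hence for branching $\F$, as $n\to\infty$ and uniformly in $k$,
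\[
s_\F(n,k)=n^{(1+o(1))(n+h(n-h))}
\qquad\text{and}\qquad
s_\F(n,n)=\Bigl(\frac{\sqrt e}{2}\,n\Bigr)^{n^2/4+O(n)}.
\]
\end{maintheorem}

For fixed $k$, for instance, the optimal size is $n^{(\lfloor k/2\rfloor+1+o(1))n}$.

The definition of $\F$-automata makes sense for any functor. We say that $\F$ has the \emph{simulation property} if every alternating parity $\F$-automaton has a nondeterministic equivalent. Our second result confirms the belief of Kupke and Venema in two precise forms.

\begin{maintheorem}\label{t:nec}
For a finitary functor $\F$ the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\F$ preserves weak pullbacks;
\item $2\times\Id\times\F$ has the simulation property.
\end{enumerate}
If $|\F1|\ge2$, they are also equivalent to:
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{2}
\item $\F$ has the simulation property, and the recognizable $\F$-languages are closed under intersection.
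\end{enumerate}
\end{maintheorem}

Thus weak pullback preservation defines the largest class of finitary functors with the simulation property that contains the stream functor $2\times\Id$ and is closed under binary products. One would like to drop the clause on intersections from (3). Our third result shows that this is impossible.

\begin{maintheorem}\label{t:ex}
Let $\F X=2\times\mathbb{Z}_2^{(X)}$, where $\mathbb{Z}_2^{(X)}$ is the $\mathbb{Z}_2$-vector space with basis $X$. This finitary functor does not preserve weak pullbacks, but it has the simulation property.
\end{maintheorem}

The closest earlier work on Theorem~\ref{t:size} concerns the determinization of parity word automata. The usual route, through B\"uchi automata and Piterman's construction \cite{Pit}, gives $O(((nk)!)^2)$ states; see \cite{HP}. Cai and Zhang \cite{CaiZ} obtain $2^{O(n\log n)}$ states, but with a Rabin condition. Schewe and Varghese \cite{SV} give a construction that is optimal up to a constant factor when priorities are placed on transitions, and they evaluate its size for B\"uchi and one-pair Rabin automata. Their lower bound concerns deterministic word automata over alphabets that grow with $n$. Ours concerns nondeterministic automata for a fixed functor. Moreover our priorities lie on states, which accounts for the term $-h^2$ in the exponent.

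We prove these results by building on several known ideas. The word automaton of Section~\ref{s:up} is a Safra construction with the stacks of names of Jungteerapanich \cite{Jun} and Stirling \cite{Sti} (see also \cite{KlV}) and the priorities of Piterman. The new part is the count of its states. The passage from words to coalgebras follows \cite{KV}. Games in which one player must use every available move come from Colcombet and Zdanowski \cite{CZ} and from \cite{SV}. Multinomial coefficients are familiar from games with conjunctions of parity conditions \cite{DJW,CHP}. The division of weak pullback preservation into two cases goes back to Gumm and Schr\"oder \cite{GS}, and Theorem~\ref{t:nec} has an analogue in Trnkov\'a's work on another kind of functorial automata \cite{AT}.

Section~\ref{s:prel} fixes definitions. Sections~\ref{s:up} and~\ref{s:low} prove the two halves of Theorem~\ref{t:size}. Sections~\ref{s:nec} and~\ref{s:ex} prove Theorems~\ref{t:nec} and~\ref{t:ex}, and Section~\ref{s:concl} lists what remains open.

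\section{Preliminaries}\label{s:prel}

\subsection{Functors and relation lifting}

\begin{convention}\label{c:std}
All functors are set functors that preserve inclusions and satisfy $\F(X\cap Y)=\F X\cap\F Y$. Every set functor takes this form, up to natural isomorphism, after a change at the empty set \cite[III.4]{AT}. If it preserves weak pullbacks, no such change is needed \cite[Sections 2.4 and 6.1]{KV}.
\end{convention}

A functor is \emph{finitary} if every element of $\F X$ lies in $\F X'$ for some finite $X'\subseteq X$. The \emph{type} of $\xi\in\F X$ is its image in $\F1$. For $t\in\F1$ we write $t(x)$ for the copy of $t$ in $\F\{x\}$.

The \emph{lifting} of a relation $Z\subseteq X\times Y$ is
\[
\Fb Z=\{(\F\pi_1(z),\F\pi_2(z))\mid z\in\F Z\},
\]
and we call $z$ a \emph{witness} for the corresponding pair. The following facts are immediate for every $\F$. Lifting is monotone, and the lifted graph of $f$ relates $\xi$ to $\F f(\xi)$. If $(\xi,\eta)\in\Fb Z$, then $\xi$ and $\eta$ have the same type, $\xi\in\F(\dom Z)$, and for all maps $f,g$,
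\begin{equation}\label{e:image}
(\F f(\xi),\F g(\eta))\in\Fb\bigl((f\times g)[Z]\bigr).
\end{equation}

The functor \emph{weakly preserves the pullback} $P=\{(x,y)\mid f(x)=g(y)\}$ of $f:X\to B$ and $g:Y\to B$ if $\F f(\xi)=\F g(\eta)$ implies $(\xi,\eta)\in\Fb P$. It preserves weak pullbacks iff this holds for all $f$ and $g$. In that case $\Fb(Q;Z)=\Fb Q;\Fb Z$, where the semicolon denotes relational composition (Trnkov\'a; see \cite[Section 2.1]{KV}). Taking for $g$ an inclusion gives \emph{preservation of preimages}: $\F f(\xi)\in\F Y$ implies $\xi\in\F(f^{-1}[Y])$.

A \emph{coalgebra} is a pair $\bS=(S,\sigma)$ with $\sigma:S\to\F S$. A \emph{morphism} to $(S',\sigma')$ is a map $f$ with $\sigma'\circ f=\F f\circ\sigma$. A \emph{bisimulation} is a relation $E$ such that $(\sigma(s),\sigma'(s'))\in\Fb E$ whenever $(s,s')\in E$.

\subsection{Automata and the acceptance game}

An \emph{(alternating parity) $\F$-automaton} $\bA=(A,a_I,\Delta,\Omega)$ has a finite set $A$ of states, an initial state $a_I$, a transition map $\Delta:A\to\Pow\Pow\F A$ and a priority map $\Omega:A\to\omega$. Its \emph{index} is the size of the range of $\Omega$. It is \emph{nondeterministic} if all members of each $\Delta(a)$ are singletons. We then regard $\Delta(a)$ as a subset of $\F A$, whose elements are the \emph{transitions} of $a$.

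The \emph{acceptance game} on $\bS$ has positions $(s,a)\in S\times A$. At such a position $\exists$ chooses a relation $Z\subseteq S\times A$ that is \emph{legal}, which means that
\[
\text{for some }\Phi\in\Delta(a),\quad(\sigma(s),\varphi)\in\Fb Z\ \text{ for all }\varphi\in\Phi.
\]
Then $\forall$ chooses the next position from $Z$. A player who cannot move loses. An infinite match is won by $\exists$ if it is \emph{good}, that is, if the largest priority occurring infinitely often is even. The automaton \emph{accepts} $(\bS,s)$ if $\exists$ wins from $(s,a_I)$. The classes of pointed coalgebras obtained in this way are the \emph{recognizable languages}.

In \cite{KV}, $\exists$ chooses a separate relation for each $\varphi\in\Phi$. Since she may play the union of these relations, the two games have the same winners \cite[Section 3.2]{KV}. This uses only the monotonicity of $\Fb$.

By a \emph{winning} position we always mean one that is winning for $\exists$. In a parity game she has a single positional strategy that wins from all such positions \cite{EJ}.

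\section{A small nondeterministic equivalent}\label{s:up}

Throughout this section $\bA$ has $n$ states and index at most $k$. Let $\Rel=\Pow(A\times A)$. A \emph{trace} through a word $R_1R_2\ldots\in\Rel^\omega$ is a sequence $a_0a_1\ldots$ with $a_0=a_I$ and $a_tR_{t+1}a_{t+1}$. It is \emph{bad} if it is infinite and not good.

\begin{proposition}\label{p:word}
There is a deterministic parity word automaton $\bW=(W,w_I,\delta,\Omega')$ over $\Rel$, with at most $n^nM(n,k)k^{O(n)}$ states and index $O(nk)$, that accepts exactly the words without bad traces. Each state $w$ carries a set $\act(w)\subseteq A$, where $\act(w_I)=\{a_I\}$ and $\act(\delta(w,R))=R[\act(w)]$.
\end{proposition}

By merging neighbouring priorities of equal parity, we may assume that the range of $\Omega$ is an interval starting at $0$ or $1$. Until the end of the proof we assume that it starts at $0$.

\subsection{Stacks of names}

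\begin{definition}
A \emph{configuration} consists of a set $B\subseteq A$ of active states, a list of \emph{names} ordered from oldest to youngest, and for each $a\in B$ a sublist $u(a)$, the \emph{stack} of $a$. Each name has a \emph{level}, which is an odd priority of $\bA$. We require:
\begin{enumerate}[(C1)]
\item the levels along $u(a)$ do not increase, and are at least $\Omega(a)$;
\item a name occurring in two stacks is preceded by the same names in both;
\item each name is the last one of its level in some stack $u(a)$.
\end{enumerate}
The first $a$ as in (C3), in a fixed ordering of $A$, is the \emph{owner} of the name. Configurations are identified up to renaming.
\end{definition}

Let $n_a$ be the number of odd priorities that are at least $\Omega(a)$, and let $\nu=\sum_an_a$. A name is determined by its owner and its level, so there are at most $\nu$ names.

We \emph{prefer} one name to another if it has a higher level, or has the same level and is older. Every name is preferred to the end of a stack. This orders the stacks lexicographically, and we write $u\ge v$ if $u$ is equal or preferred to $v$. Let $u|p$ be the prefix of $u$ formed by the names of level at least $p$. Looking at the first difference between $u$ and $v$, one sees that $u\ge v$ implies $u|p\ge v|p$.

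Initially $B=\{a_I\}$ and there are no names. On reading $R$, the active set becomes $R[B]$, and we proceed as follows.
\begin{enumerate}[(1)]
\item For $b\in R[B]$, choose among the $a\in B$ with $aRb$ the first one with the most preferred stack, and call it the \emph{parent} of $b$. Put $u'(b)=u(a)|\Omega(b)$. If $\Omega(b)$ is odd, append a fresh name of level $\Omega(b)$, used for $b$ alone. Fresh names join the end of the list, in the order of $A$.
\item Call a name \emph{green} if it occurs in some $u'(b)$, and is followed by a name of the same level in every such stack. Cut each stack just after its first green name, if it has one.
\item Remove from the list the names that occur in no stack.
\end{enumerate}
Clearly (C1) and (C2) are preserved. For (C3), a remaining name is preceded by no green name in some $u'(b)$, and hence by (C2) in all of them. If it is green, it now ends a stack. Otherwise it was the last of its level in some $u'(b)$, and it remains so.

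In an infinite run we say that a name is \emph{persistent} if it is never removed.

\begin{lemma}\label{l:green}
A word has a bad trace iff some persistent name is green infinitely often.
\end{lemma}

\begin{proof}
Let $z$, of level $p$, be persistent and green infinitely often. After the step that creates $z$, any state whose stack contains $z$ has a parent whose stack contains $z$. By K\"onig's lemma there is an infinite trace in which each state is the parent of the next, and almost all stacks contain $z$. By (C1) its priorities are eventually at most $p$. After a step in which $z$ is green, $z$ ends the stack. At the next such step it is followed by a name of level $p$, so the trace has met priority $p$ in the meantime. The trace is therefore bad.

Conversely, let $(a_t)$ be a bad trace whose largest recurring priority is $p$, and suppose that each persistent name is green only finitely often. Let $v_t$ be the stack of $a_t$ at time $t$, restricted to levels at least $p$, and let $v'_t$ be the same before the cut in (2). By the choice of parents, for large $t$ we have $v'_{t+1}\ge v_t$, with strict inequality if $\Omega(a_{t+1})=p$.

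Let $v$ be the longest word that is a prefix of almost all $v_t$. Its names are persistent, so eventually none of them is green. Hence for large $t$ the entry $y_t$ following $v$, which is a name or the end of the stack, is the same in $v_t$ and $v'_t$. It follows that $y_{t+1}$ is equal or preferred to $y_t$, and is a name whenever $\Omega(a_{t+1})=p$. There are finitely many levels, and each name has finitely many older names. So $y_t$ is eventually a fixed name, contradicting the choice of $v$.
\end{proof}

We give each step a priority. Let $j$ be the first position in the old list whose name is removed or green. The priority is $2(\nu-j)+2$ if that name is removed and $2(\nu-j)+1$ otherwise. If there is no such $j$, it is $0$. The position of a persistent name is eventually constant, and from then on no older name is removed. Conversely, if removals at positions up to $j$ cease, then the name at position $j$ is persistent. So the largest recurring priority is odd iff some persistent name is green infinitely often.

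The states of $\bW$ are the pairs of a configuration and the priority of the last step (initially $0$). By Lemma~\ref{l:green} it accepts the right language.

\subsection{Counting configurations}

\begin{lemma}\label{l:count}
There are at most $n!\,M(n,k)\,k^{O(n)}$ configurations.
\end{lemma}

\begin{proof}
For a name $z$ let $X_z=\{a\mid z\text{ occurs in }u(a)\}$. By (C2), any two of these sets are disjoint or nested. So the family $\mathcal X$ that they form has at most $2n$ members, and can be written as a bracketed permutation of $A$. There are at most $n!\,2^{O(n)}$ such families. For each $X\in\mathcal X$ record the highest level $\lambda(X)$ of a name $z$ with $X_z=X$. This leaves at most $k^{2n}$ choices.

If $z$ has owner $a$ and level $p$, then $X_z$ is the least $X\in\mathcal X$ with $a\in X$ and $\lambda(X)\ge p$. Indeed, any such $X$ equals $X_y$ for a name $y$ in $u(a)$ of level at least $p$. This $y$ cannot come after $z$, so $X_y\supseteq X_z$. Thus a configuration is determined by $B$, $\mathcal X$, $\lambda$ and the list of pairs (owner, level).

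In that list, the levels belonging to one owner strictly decrease. Suppose that $a$ omits $t_a$ of its $n_a$ possible levels, and let $T=\sum_at_a$. We may assume $\nu>0$. Since $\nu!/(\nu-T)!\ge(\nu/e)^T$, the number of such lists is
\[
\frac{(\nu-T)!}{\prod_a(n_a-t_a)!}\prod_a\binom{n_a}{t_a}
\ \le\ \frac{\nu!}{\prod_an_a!}\prod_a\frac{(e\,n_a^2/\nu)^{t_a}}{t_a!}.
\]
Summed over all $(t_a)$, the last product is at most $\exp(e\sum_an_a^2/\nu)\le\exp(ek)$.

Finally, list the states by decreasing priority. If $a$ is the $i$-th, the priorities at least $\Omega(a)$ form an interval with at most $i$ elements. Hence $n_a\le\min(\lceil i/2\rceil,h)=h_{i+1}$. Multinomial coefficients are monotone in their parts, so
\[
\nu!\big/\textstyle\prod_an_a!\ \le\ M(n+1,k)\ \le\ (n+1)^kM(n,k).
\]
For $2\le k\le n$ we have $k\log n=O(n\log k)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:word}]
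Since $\nu\le nk$, it only remains to treat the case where the least priority is $1$. A trace is then bad iff it is bad for $\max(\Omega-2,0)$ or stays in $A_1=\Omega^{-1}(1)$ from some point on. Apply the construction above to $\max(\Omega-2,0)$, and add the breakpoint set of Miyano and Hayashi \cite{MH}. This is a set $O$, initially empty, which is updated to $R[O]\cap A_1$ if it is nonempty and to $R[B]\cap A_1$ otherwise. By K\"onig's lemma, $O$ is empty infinitely often iff no infinite trace stays in $A_1$ from some point on.

Store also the largest priority produced since $O$ was last empty. Output this number plus $2$ when $O$ is empty, and output $1$ otherwise. The resulting automaton checks both conditions, and is larger by a factor $2^nO(nk)$.
\end{proof}

\subsection{Proof of equivalence}

We use $W$ itself as the state set, which avoids the factor $2^{n^2}$ in \cite{KV}. Write $\delta_w(R)=\delta(w,R)$ and $E_a=\{(R,b)\in\Rel\times A\mid aRb\}$.

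\begin{definition}
Call $\Pi\in\F\Rel$ \emph{admissible} at $w$ if for every $a\in\act(w)$ there is $\Phi\in\Delta(a)$ with $(\Pi,\varphi)\in\Fb E_a$ for all $\varphi\in\Phi$. The nondeterministic automaton $\bA^\bullet=(W,w_I,\Gamma,\Omega')$ is given by $\Gamma(w)=\{\F\delta_w(\Pi)\mid\Pi\text{ is admissible at }w\}$.
\end{definition}

Theorem~\ref{t:size}(1) now follows from the next proposition.

\begin{proposition}
If $\F$ preserves weak pullbacks, then $\bA^\bullet$ is equivalent to $\bA$.
\end{proposition}

\begin{proof}
Suppose that $\bA$ accepts $(\bS,s_0)$. Fix a positional winning strategy $(Z_{s,a})$, with $Z_{s,a}=\nada$ at losing positions, and put $\zeta_s(s')=\{(a,b)\mid(s',b)\in Z_{s,a}\}$. At $(s,w)$ let $\exists$ play the graph of $\delta_w\circ\zeta_s$. This keeps $(s,a)$ winning for all $a\in\act(w)$. Since $\zeta_s\times\mathrm{id}$ maps $Z_{s,a}$ into $E_a$, it follows from \eqref{e:image} that $\F\zeta_s(\sigma(s))$ is admissible at $w$. So her move is legal. In an infinite match $(s_t,w_t)_t$, the $w_t$ form the run of $\bW$ on $(\zeta_{s_t}(s_{t+1}))_t$. Every trace through this word comes from a match that follows $(Z_{s,a})$, so the run is accepting.

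Suppose that $\bA^\bullet$ accepts $(\bS,s_0)$. In the game for $\bA$, at position $(s,a)$, let $\exists$ maintain a shadow match for $\bA^\bullet$ that follows her winning strategy and has reached $(s,w)$ with $a\in\act(w)$. That strategy supplies a move $Q$ and an admissible $\Pi$ with $(\sigma(s),\F\delta_w(\Pi))\in\Fb Q$. Put $E=(\delta_w\times\mathrm{id})[E_a]$. For some $\Phi\in\Delta(a)$ we have $(\F\delta_w(\Pi),\varphi)\in\Fb E$ for all $\varphi\in\Phi$. As $\Fb$ preserves composition, $Q;E$ is legal at $(s,a)$. If $\forall$ picks $(s',b)$ from it, there is an $R$ with $aRb$ and $(s',\delta(w,R))\in Q$, and the shadow match moves there. The states of an infinite match thus form a trace through a word accepted by $\bW$, so $\exists$ wins.
\end{proof}

\section{The lower bound}\label{s:low}

We first describe a game in which $\exists$ can avoid bad traces, but only by using all of her many moves. We then encode it in $\F$-coalgebras with five extra states. Fix $m\ge3$ and $r\ge1$, and let $d=2\min(h,\lfloor m/2\rfloor)$.

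\subsection{A game of offers and replies}

There are $m+r+1$ \emph{places}: the \emph{buffer} $0$, the \emph{registers} $1,\dots,m$, and the \emph{sources} $m+1,\dots,m+r$. Place $j$ has priority $j$ if $j<d$, and priority $0$ otherwise.

Each place $j$ also serves as a letter, denoting a relation $R_j$ on places. This relation contains $(i,i)$ for all $i\notin\{0,j\}$. If $j\ne0$, it also contains $(0,j)$ and $(j,0)$. If $j$ is a source, it contains $(j,j)$ as well. In this section a trace may start at any place other than the buffer. For registers $i,j$ and a source $g$ we use three words.
\begin{itemize}
\item $\visit(i,j)=i\,j\,j\,i$ takes the trace at $i$ through $j$ and back to $i$.
\item $\load(i,g)=g\,i\,0$ ends the trace at $i$. The trace at $g$ may stay there or move to $i$.
\item $\store(i,g)=i\,g\,0$ moves the trace at $i$ to $g$.
\end{itemize}
From every other register or source there is exactly one trace through the whole word. It finishes where it began, and meets only that place and possibly the buffer. No trace finishes in the buffer.

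For a register $i$, let $b_i$ be its priority rounded up to an even number. Put
\[
P=\{(i,p)\mid 1\le i\le m,\ p\text{ even},\ b_i<p\le d\}.
\]
We view $P$ as a disjoint union of $m$ chains, one for each $i$, ordered by $p$. Their lengths are $h_1,\dots,h_m$ in some order, so $P$ has $M(m,k)$ linear extensions. Let $C$ be a largest set of maps $c$ from registers to sources that all have the same sum $\sum_ic(i)$. Then $|C|\ge r^m/(mr)$. For $c\in C$, let $\serve_c(i,p)$ be $\visit(i,p)$ if $p<d$, and $\load(i,c(i))$ if $p=d$.

\begin{definition}
An \emph{offer} is a pair $(c,<)$ of a map $c\in C$ and a linear extension of $P$. The \emph{replies} to it are the following words.
\begin{enumerate}[(a)]
\item For $(i,p)<(i',p')$, the word
\[
\visit(i,p-1)\ \serve_c(i',p')\prod_{l<d,\ l\text{ odd}}\serve_c(l,l+1).
\]
We say that it \emph{requests} $(i,p)$ and \emph{serves} $(i',p')$.
\item For a register $i$, a source $g>c(i)$ and $c'\in C$, the word
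\[
\visit(i,d-1)\ \store(i,g)\prod_{l=1}^m\load(l,c'(l)).
\]
\end{enumerate}
In each round $\exists$ makes an offer and $\forall$ chooses a reply. She wins if the concatenation of the replies has no bad trace.
\end{definition}

Since $|P|\ge2$, every offer has a reply.

\begin{lemma}\label{l:win}
Player $\exists$ has a winning strategy in which each offer is determined by the previous offer and its reply.
\end{lemma}

\begin{proof}
She starts with any offer. After a reply (a) she keeps $c$, and moves the pairs $(i',p'')$ with $p''\le p'$ to the bottom of the order, preserving their relative order. After a reply (b) she keeps the order and replaces $c$ by $c'$.

Between rounds, give source $g$ the rank $g$ and register $i$ the rank $c(i)$, for the current $c$. Along an infinite trace the rank never decreases. It increases whenever the trace begins a reply (b) in a register. So either the trace eventually stays in one source, and is good, or it eventually begins every round in the same register $i$ and all these rounds have replies (a).

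In the second case, the largest priority of the trace in a late round is the maximum of $b_i$, of $p-1$ if $(i,p)$ is requested, and of $p'$ if $(i,p')$ is served. The pair $(i,d)$ is no longer served, as that would end the trace. Hence, if the trace is bad, some $(i,p)$ is requested infinitely often but moved to the bottom only finitely often. After its last such move, the set of pairs below it never shrinks, and grows at each request. This is impossible.
\end{proof}

\begin{lemma}\label{l:omit}
Fix an offer $(c,<)$. Then $\forall$ can answer all other offers in such a way that he wins every match in which $(c,<)$ is never offered.
\end{lemma}

\begin{proof}
Let $(c^*,<^*)$ be another offer. If $c^*\ne c$, then $c^*(i)<c(i)$ for some $i$, because the sums agree. He replies (b) with this $i$, with $g=c(i)$ and with $c'=c$. If $c^*=c$, there are $x,y\in P$ with $x<^*y$ and $y<x$. He replies (a), requesting $x$ and serving $y$. All loads in these replies have the form $\load(l,c(l))$.

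Suppose that there are infinitely many replies (b). Then infinitely many use the same register $i$. Between the stores of two consecutive such replies there is at least one $\load(i,c(i))$. Consider the trace that waits in $c(i)$ until the last of these loads, enters $i$, and returns to $c(i)$ at the next store. It meets the top priority $d-1$ infinitely often, so it is bad.

Otherwise, let $(i,p)$ be the $<$-greatest pair requested infinitely often. Eventually every served pair is below it, so no $(i,p')$ with $p'\ge p$ is served. Also $i\ne d-1$, since $b_i<d$. Thus register $i$ is eventually never loaded. At the start of every round some trace is in $i$, since each load refills it. From a late enough round such a trace continues forever, and its largest recurring priority is $p-1$.
\end{proof}

\subsection{From the game to coalgebras}

\begin{proposition}\label{p:low}
If $\F$ is branching and preserves weak pullbacks, then
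\[
s_\F(m+r+5,k)\ge M(m,k)\,r^m/(mr).
\]
\end{proposition}

\begin{proof}
For finite $X$ and $\xi\in\F X$, let $\Base(\xi)$ be the least $X'\subseteq X$ with $\xi\in\F X'$. Preservation of preimages gives $\Base(\F f(\xi))=f[\Base(\xi)]$. In a finite coalgebra we call the elements of $\Base(\sigma(s))$ the \emph{successors} of $s$.

Choose $\beta\in\F\{0,1\}$ with base $\{0,1\}$, and choose $\tau\in\F1$ different from the type of $\beta$. Write $[x,y]$ for the image of $\beta$ under $0\mapsto x$, $1\mapsto y$. By taking the base of a witness we obtain:
\begin{itemize}
\item[($*$)] if $(\sigma(s),[a,b])\in\Fb Z$, then $Z$ relates every successor of $s$ to $a$ or to $b$, some successor to $a$, and some successor to $b$.
\end{itemize}

\emph{The arena.} We define a finite set $V$ of vertices, with options $\Theta(v)\subseteq\F V$ for each $v$. There is a \emph{counter} $z_j$ for each place $j$, with $\Theta(z_0)=\{\tau(z_0)\}$ and $\Theta(z_{j+1})=\{[z_j,z_j]\}$. All other vertices are called \emph{live}.

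The \emph{hub} $o$ has an option $[v_x,v_x]$ for each offer $x$. The vertex $v_x$ is the root of a binary tree with one leaf for each reply to $x$. An inner vertex with children $v',v''$ has the single option $[v',v'']$. These inner vertices and the hub are called \emph{forks}. Each leaf begins a path that spells its reply and then leads to $o$. On this path, the letter $j$ is represented by a \emph{$j$-vertex} with the single option $[z_j,v']$, where $v'$ is the next vertex.

A \emph{model} is a finite coalgebra with a map $\ell:S\to V$ such that $\F\ell(\sigma(s))\in\Theta(\ell(s))$ for all $s$. We apply the names of vertices to the states above them. Note that $\ell$ maps the successors of $s$ onto the base of the option taken at $s$.

\emph{The automaton.} Let $\bA$ have a state $a_i$ for each place $i$, with the priority of that place. It has four more states $a_I,\top,L,D$, of which $D$ has priority $1$ and the others $0$. So it has $m+r+5$ states and index $d\le k$. Put
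\begin{align*}
\Delta(\top)&=\{\nada\},&\Delta(D)&=\{\{\tau(\top)\},\{[D,D]\}\},\\
\Delta(L)&=\{\{[\top,L]\}\},&\Delta(a_I)&=\{\{[a_i,a_i]\mid i\ne0\}\}.
\end{align*}
The members of $\Delta(a_i)$ are:
\begin{itemize}
\item the \emph{counter clause}, $\{\tau(\top)\}$ if $i=0$ and $\{[D,D],[a_{i-1},a_{i-1}]\}$ otherwise;
\item the \emph{fork clause} $\{[L,L],[a_i,a_i]\}$;
\item for each place $j$, the \emph{$j$-clause} $\{[D,L],[a_j,L]\}\cup\{[D,a_l]\mid iR_jl\}$.
\end{itemize}

Consider any model. By ($*$), $D$ loses at live states, because $\forall$ can follow live successors forever. By induction on $j$, the state $L$ loses at a counter $z_j$, and $a_i$ loses there unless $i=j$. Hence a winning move for $a_i$ must use the fork clause at a fork, and the $j$-clause at a $j$-vertex. In the first case it relates every successor to $a_i$. In the second it relates every live successor to every $a_l$ with $iR_jl$. So $\forall$ can follow any trace along any path of live states. We conclude:
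\begin{itemize}
\item[($**$)] if $\bA$ accepts a model at a hub, then no infinite live path from there spells a word with a bad trace.
\end{itemize}

Next we build an accepted model $\bS_0$. Replace the hub of $V$ by one copy $o_x$ for each offer $x$, taking the option $[v_x,v_x]$. Let each reply path lead to the copy prescribed by Lemma~\ref{l:win}. Let $\exists$ always use the clause that fits the vertex. At a state with transition $[s',s'']$, she plays the pairs $(s',a)$ and $(s'',b)$ for each $[a,b]$ in that clause; at $z_0$ she plays $(z_0,\top)$. She never gets stuck. An infinite match either stays in $L$ eventually or follows a trace, with repetitions at forks. So $\bA$ accepts $\bS_0$ at the hub of the first offer.

\emph{The size of an equivalent.} Let $\bN=(N,q_I,\Gamma,\Omega_N)$ be a nondeterministic equivalent of $\bA$. Consider the parity game on $V\times N$ with the priorities of $\bN$ and the following moves. At $(v,q)$, player $\exists$ picks $z\in\F(V\times N)$ whose projections lie in $\Theta(v)$ and $\Gamma(q)$, and $\forall$ picks an element of $\Base(z)$.

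She wins from $(o,q_I)$ by following a winning strategy for $\bN$ on $\bS_0$. Indeed, if that strategy plays $Z$ with witness $z$, she plays $\F(\ell\times\mathrm{id})(z)$, whose base lies in the image of $Z$. Now take a positional winning strategy. It is a coalgebra structure on the winning region, and makes that region a model. The automaton $\bN$ accepts this model at $(o,q_I)$, by relating each successor $(v,q)$ to $q$. Hence so does $\bA$.

This model has at most $|N|$ hubs, and each makes one offer. By ($**$) and Lemma~\ref{l:omit}, no offer is missing. Therefore $|N|\ge M(m,k)\,|C|$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{t:size}]
Part (1) was proved in Section~\ref{s:up}. For (2) we may assume that $n$ is large. Apply Proposition~\ref{p:low} with $r=\lceil n/(k\log n)\rceil$ and $m=n-r-5$. We have
\[
M(m,k)\ge M(n,k)\,n^{-k(r+5)},\qquad r^m\ge n^n\,n^{-(r+5)}(k\log n)^{-n}.
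\]
Since $k(r+5)\log n=O(n\log k)$, this gives (2).

For the asymptotic formulas, put $\mu=\sum_{i\le n}h_i=\sum_{j=1}^h(n-2j+1)=h(n-h)$. Stirling's formula gives
\[
\ln M(n,k)=\sum_{i=2}^nh_i\ln(\mu/h_i)+O(n\log k).
\]
Now $\mu/h_i\ge n/2$ and $M(n,k)\le n^\mu$, so $\ln M(n,k)=\mu\ln n+O(nk)$. Hence
\[
\ln s_\F(n,k)=(n+\mu)\ln n+O(nk+n\log\log n).
\]
As $\mu\ge nk/6$, the first formula follows. For $k=n$ we have $h_i=\lfloor i/2\rfloor$ and $\mu=\lfloor n^2/4\rfloor$. Comparing the sum with an integral gives $\ln M(n,n)=\frac{n^2}4\ln\frac n2+\frac{n^2}8+O(n\log n)$, and the second formula follows.
\end{proof}

\section{Necessity of weak pullback preservation}\label{s:nec}

We now drop the assumption that $\F$ preserves weak pullbacks. A legal move may then make essential use of states that occur neither in $\sigma(s)$ nor in $\varphi$. In particular, the usual disjoint union construction need not recognize the intersection of two languages.

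\subsection{Simple coalgebras}

Call a coalgebra $\bK=(K,\kappa)$ \emph{simple} if every morphism out of it is injective. A bisimulation on such a coalgebra lies in the diagonal, since the coequalizer of its projections is a morphism. So by \eqref{e:image}, if two coalgebras have morphisms to $\bK$, then bisimilar states have the same image.

Let $X$ be finite, $f:X\to K$, $\xi\in\F X$ and $k_0\in K$, with $\F f(\xi)=\kappa(k_0)$. We write $\bK[\xi]$ for the extension of $\bK$ to $K\uplus X\uplus\{\star\}$, pointed at $\star$, in which $x\in X$ has transition $\kappa(f(x))$ and $\star$ has transition $\xi$. The identity, $f$ and $\star\mapsto k_0$ together form a morphism $\rho:\bK[\xi]\to\bK$.

\begin{lemma}\label{l:reflect}
Let $\bK$ be finite and simple. Suppose that a nondeterministic automaton $\bN$ accepts $(\bK,k_0)$, and that every finite pointed coalgebra it accepts is bisimilar to $\bK[\xi]$. Then $\bN$ accepts $\bK[\xi]$.
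\end{lemma}

\begin{proof}
Let $U\subseteq K\times N$ be the winning region. The move $U$ is legal at every position of $U$. Hence $\dom U$ carries a subcoalgebra $\bK'$, and some $z\in\F U$ projects to $\kappa(k_0)$ and to a transition $\psi$ of the initial state $q_I$. Form $\bK'[z]$ along the projection $U\to\dom U$, with morphism $\rho'$.

In both $\bK[\xi]$ and $\bK'[z]$, a state $s\ne\star$ has the same transition as its image in $K$. So $(s,q)$ is winning whenever its image lies in $U$. Thus $\bN$ accepts $\bK'[z]$, with the graph of the projection $U\to N$ as first move. By hypothesis there is a bisimulation $E$ between $\bK[\xi]$ and $\bK'[z]$ with $(\xi,z)\in\Fb E$. It satisfies $\rho(s)=\rho'(s')$ for all $(s,s')\in E$.

Extend the projection $U\to N$ to a map $\lambda$ on all states of $\bK'[z]$ such that $(\rho'(s'),\lambda(s'))\in U$. Let $\iota$ send $\star$ to $k_0$ and fix the other states of $\bK[\xi]$. Then $(\iota\times\lambda)[E]$ consists of winning positions, and by \eqref{e:image} its lifting contains $(\xi,\psi)$. It is therefore a winning move at $(\star,q_I)$.
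\end{proof}

\subsection{Pullbacks of surjections}

\begin{proposition}\label{p:surj}
Suppose that $|\F1|\ge2$ and $\F1\ne\F\nada$. If $\F$ has the simulation property, then it weakly preserves pullbacks of surjections between finite sets.
\end{proposition}

\begin{proof}
Let $f:X\to B$ and $g:Y\to B$ be such surjections, with pullback $P$, and let $\F f(\xi)=\F g(\eta)=\beta$. We may assume $B\ne\nada$.

Choose $u\in\F1\setminus\F\nada$ and $\tau\in\F1$ with $\tau\ne u$. By Convention~\ref{c:std}, $u(x)=u(y)$ implies $x=y$. Since morphisms preserve types, induction shows that every finite chain with $\kappa(0)=\tau(0)$ and $\kappa(i+1)=u(i)$ is simple. So there is a finite simple $\bK$ with $B\subseteq K$. We may assume that $\kappa(k_0)=\beta$ for some $k_0$. Otherwise we add such a state; the result is still simple, because $\F$ preserves injections.

Let $\bA$ have the states $K\uplus X\uplus Y\uplus\{\star\}$, all of priority $0$. The initial state is $\star$, with $\Delta(\star)=\{\{\xi,\eta\}\}$. Every other state has the single transition that it has in $\bK[\xi]$ or $\bK[\eta]$. Then $\bA$ accepts $(\bK,k_0)$, since $\exists$ can always pair each state with its image in $K$. If $\bA$ accepts a pointed coalgebra, then collapsing $Y$ along $g$ turns the winning region into a bisimulation with $\bK[\xi]$. Likewise we get one with $\bK[\eta]$.

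Apply Lemma~\ref{l:reflect} to a nondeterministic equivalent of $\bA$. It shows that $\bA$ accepts $\bK[\xi]$, which is therefore bisimilar to $\bK[\eta]$. So $(\xi,\eta)\in\Fb E$ for a relation $E$ that relates only states with the same image in $K$.

For each $c\in K$ choose $(x_c,y_c)\in P$, with $f(x_c)=c$ whenever $c\in B$. Retract $\bK[\xi]$ onto $X$ by sending each other state with image $c$ to $x_c$, and retract $\bK[\eta]$ onto $Y$ in the same way. These maps send $E$ into $P$, so $(\xi,\eta)\in\Fb P$ by \eqref{e:image}.
\end{proof}

\subsection{Preimages}

Suppose that $\F$ fails to preserve a preimage of finite sets. Composing with a characteristic function, we obtain a finite set $X$, a map $\chi:X\to\{0,1\}$ with fibres $X_0,X_1$, and an element $\xi\in\F X$ of some type $t$, such that
\begin{equation}\label{e:fail}
\F\chi(\xi)=t(1)\qquad\text{and}\qquad\xi\notin\F X_1.
\end{equation}
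By adding points to $X$ we may assume that $\chi$ is onto.

\begin{proposition}\label{p:pre1}
If $|\F1|\ge2$ and condition {\rm(3)} of Theorem~\ref{t:nec} holds, then $\F$ preserves preimages of finite sets.
\end{proposition}

\begin{proof}
Assume \eqref{e:fail}, and choose $\tau\ne t$ in $\F1$. The coalgebra $\bK$ on $\{0,1\}$ with $\kappa(0)=\tau(0)$ and $\kappa(1)=t(1)$ is simple. Form $\bK[\xi]$ along $\chi$, with $k_0=1$.

A finite pointed coalgebra, read as an automaton with priority $0$ throughout, accepts exactly the pointed coalgebras bisimilar to it. So by (3), some nondeterministic automaton accepts exactly those that are bisimilar both to $\bK[\xi]$ and to the subcoalgebra $\{1\}$ of $\bK$. It accepts $(\bK,1)$, and hence $\bK[\xi]$ by Lemma~\ref{l:reflect}. We get a bisimulation $E$ from $\bK[\xi]$ to $\{1\}$ with $\xi\in\F(\dom E)$. All states in $\dom E$ have transitions of type $t$, so $\xi\in\F(X\cap\dom E)\subseteq\F X_1$. This contradicts \eqref{e:fail}.
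\end{proof}

The next argument uses the parity condition in place of intersections.

\begin{proposition}\label{p:pre2}
Suppose that $\F$ weakly preserves pullbacks of surjections between finite sets, and that $\HH=2\times\Id\times\F$ has the simulation property. Then $\F$ preserves preimages of finite sets.
\end{proposition}

\begin{proof}
Assume \eqref{e:fail}. We call the first two components of an element of $\HH S$ its \emph{colour} and its \emph{next state}. Lifting for $\HH$ is computed componentwise. Subscripts in $\{0,1,2\}$ are called \emph{phases} and are read modulo $3$. Let $c_0=c_1=0$ and $c_2=1$.

The $\HH$-automaton $\bA$ has states $a_0,a_1,a_2,b_1,b_2$, with $a_0$ initial. The state $b_i$ has priority $i$, and the others have priority $0$. For $y$ of phase $i+1$ write $\langle y\rangle=(c_i,y,t(y))$. Each $\Delta(a)$ has a single member:
\[
a_0:\{\langle a_1\rangle,\langle b_1\rangle\},\qquad
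a_1:\{\langle a_2\rangle\},\qquad
b_1:\{\langle b_2\rangle\},\qquad
a_2,b_2:\{\langle a_0\rangle\}.
\]
Since $\forall$ can follow next states, a state of phase $i$ can only win where these show the colours $c_ic_{i+1}\ldots$. The automaton accepts the cycle on $\{0,1,2\}$ with transitions $i\mapsto\langle i+1\rangle$, pointed at $0$.

Let $\bN$ be a nondeterministic equivalent, and fix a positional winning strategy for it on this cycle. For $x$ in the winning region $U$, let $Z_x\subseteq U$ be the move played, and let $z_x\in\HH Z_x$ be a witness. Following the next states of the $z_x$ gives a match $x_0x_1\ldots$ with $x_0=(0,q_I)$. Choose multiples $l<l'$ of $3$ with $x_l=x_{l'}$. The largest priority among $x_l,\dots,x_{l'+1}$ is even.

Put $x=x_{l'+1}$, and let $y\in\F Z_x$ be the third component of $z_x$. It has type $t$. Map $Z_x\uplus\{*\}$ onto $\{0,1\}$ by sending only $*$ to $0$. The pullback of this map and $\chi$ is $P=P_0\uplus P_1$, where $P_0=\{*\}\times X_0$ and $P_1=Z_x\times X_1$. By hypothesis some $y'\in\F P$ projects to $y$ and to $\xi$. By \eqref{e:fail}, $y'\notin\F P_1$.

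Define an $\HH$-coalgebra $\bS$ on $U\uplus\{v_0,\dots,v_{l'+1}\}\uplus P$ as follows.
\begin{itemize}
\item Each $x'\in U$ has transition $z_{x'}$.
\item For $j\le l'$, the state $v_j$ has transition $z_{x_j}$ with the next state changed to $v_{j+1}$.
\item The state $v_{l'+1}$ has transition $z_x$ with $y$ changed to $y'$.
\item Each $(x',\cdot)\in P_1$ has the transition of $x'$, and each state of $P_0$ has that of $v_l$.
\end{itemize}
Every state thus copies a position in $U$, and we label it with the $\bN$-state of that position. Let $\exists$ play the graph of this labelling, restricted to the next state and the relevant set $Z_{x'}$ or $P$. This is legal; at $v_{l'+1}$ the reason is that $y'$ projects to $y$. An infinite match from $(v_0,q_I)$ either enters $U$ and follows her winning strategy, or repeats the priorities of $x_l,\dots,x_{l'+1}$ forever. So $\bN$ accepts $(\bS,v_0)$.

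In the game for $\bA$, however, $\forall$ follows the states $a_i$ up to $(v_{l'},a_0)$, and then moves to $(v_{l'+1},b_1)$. Any legal move $Z$ there has $y'\in\F(P\cap\dom Z)$, so it contains a pair $(s,a)$ with $s\in P_0$. He picks that pair. The colours from $s$ are those of phase $0$, so he wins unless $a=a_0$. In that case he repeats the manoeuvre. The resulting match meets $b_1$ infinitely often and never meets $b_2$. So $\bA$ rejects $(\bS,v_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nec}]
Weak pullback preservation passes from $\F$ to $\HH=2\times\Id\times\F$. It implies the simulation property and closure under intersection \cite[Theorems 1 and 2]{KV}. So (1) implies (2) and (3).

Assume (2). If $\F1=\nada$, then $\F$ is the empty functor and (1) is trivial. Otherwise Proposition~\ref{p:surj} applies to $\HH$. Its conclusion passes to $\F$: extend $\xi$ and $\eta$ to $(0,x,\xi)$ and $(0,y,\eta)$, for any $(x,y)$ in the pullback. By Proposition~\ref{p:pre2}, $\F$ also preserves preimages of finite sets.

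Assume (3) and $|\F1|\ge2$. Then $\F$ preserves preimages of finite sets by Proposition~\ref{p:pre1}. If $\F1=\F\nada$, the preimage of $\nada$ under $X\to1$ gives $\F X=\F\nada$ for all finite $X$, so $\F$ is constant and (1) holds. Otherwise Proposition~\ref{p:surj} applies.

It remains to combine the two preservation properties, as in \cite{GS}. Let $f:X\to B$, $g:Y\to B$ and $\F f(\xi)=\F g(\eta)$. Since $\F$ is finitary, we may take all three sets finite. The common image lies in $\F B'$, where $B'=f[X]\cap g[Y]$. Hence $\xi\in\F(f^{-1}[B'])$ and $\eta\in\F(g^{-1}[B'])$. The restrictions of $f$ and $g$ to these preimages are surjections onto $B'$ with the same pullback as $f$ and $g$. This proves (1).
\end{proof}

\section{Simulation without weak pullbacks}\label{s:ex}

In this section $\F X=2\times\mathbb{Z}_2^{(X)}$. Its elements consist of a colour and a vector, and additions refer to the vector. The map $\{x,y\}\to1$ sends $x+y$ to $0$, so $\F$ does not preserve the preimage of $\nada$. We will use such cancelling pairs to express conjunctions.

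Fix an automaton $\bA$. We may assume that no $\Delta(a)$ contains $\nada$. Indeed, such a state wins everywhere, and it still does so if we give it priority $0$ and the transitions $t(a)$, $t\in\F1$, instead.

For $\theta\in\F A$ and $E\subseteq A\times A$, say that $(\theta,E)$ \emph{supports} $b\in A$ if, for some $\Phi\in\Delta(b)$, each $\varphi\in\Phi$ arises from $\theta$ by adding vectors $a+a'$ with $(a,a')\in E$. For $Z\subseteq S\times A$, let $E(Z)$ be the set of pairs $(a,a')$ such that $(w,a),(w,a')\in Z$ for some $w$. The kernel of the projection $\mathbb{Z}_2^{(Z)}\to\mathbb{Z}_2^{(S)}$ is spanned by the corresponding vectors $(w,a)+(w,a')$. Therefore, whenever $(\sigma(s),\theta)\in\Fb Z$,
\begin{equation}\label{e:lin}
Z\text{ is legal at }(s,b)\iff(\theta,E(Z))\text{ supports }b.
\end{equation}

Order the priorities by $\dots\prec3\prec1\prec0\prec2\prec\cdots$. The numerical maximum is monotone for this order. Say that one infinite sequence \emph{dominates} another if both can be cut into finite nonempty blocks so that the maximum of each block of the first is $\succeq$ that of the corresponding block of the second. By monotonicity, a sequence that dominates a good sequence is good.

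\subsection{The nondeterministic automaton}

A \emph{claim} is a pair in $A\times\F A$. Let $N$ be the set of triples $q=((a,\theta),\gamma,\epsilon)$. Here $(a,\theta)$ is the claim of $q$, its \emph{duty} $\gamma$ is a claim or the blank $-$, and $\epsilon\in\{0,1,2\}$. Put $\ell(q)=a$, and give $q$ the priority $\Omega(a)$. A state \emph{occurs} in $\psi\in\F N$ if its coefficient is $1$.

\begin{definition}
The \emph{justification game} of $\psi$ starts from a claim $(b_0,\theta_0)$. In round $i\ge1$, player $\exists$ picks $E$ such that $(\theta_{i-1},E)$ supports $b_{i-1}$, and $\forall$ picks a pair in $E$. She lists its members as $a_i,b_i$ with $\Omega(a_i)\preceq\Omega(b_i)$, and picks $\theta_i\in\F A$. Her choice must meet the following \emph{demand}.
\begin{itemize}
\item If $i=1$, a state with claim $(a_1,\theta_1)$ occurs in $\psi$.
\item If $i>1$, a state with duty $(a_i,\theta_i)$ and priority $p_i=\max_{0<j<i}\Omega(b_j)$ occurs in $\psi$.
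\end{itemize}
A player who cannot move loses, and $\exists$ wins an infinite match if $b_0b_1\ldots$ is good.

In the automaton $\bN$, the transitions of $((a,\theta),\gamma,\epsilon)$ are the $\psi\in\F N$ such that $\F\ell(\psi)=\theta$, player $\exists$ wins the justification game of $\psi$ from $(a,\theta)$, and, unless $\gamma$ is blank, a state with claim $\gamma$ occurs in $\psi$. We add an initial state $q_I$, with $\ell(q_I)=a_I$ and priority $\Omega(a_I)$, that has all transitions of all states $((a_I,\theta),-,0)$.
\end{definition}

\subsection{Proof of equivalence}

Theorem~\ref{t:ex} follows from the next two lemmas.

\begin{lemma}
Every pointed coalgebra accepted by $\bN$ is accepted by $\bA$.
\end{lemma}

\begin{proof}
Fix a positional winning strategy for $\bN$, playing $Q_x$ with transition $\psi_x$ at each winning position $x$. A position with state $q_I$ is given the claim $(a_I,\F\ell(\psi_x))$.

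Let $x_0$ be a winning position, at the point $w_0$ and with claim $(b_0,\theta_0)$. Let $\exists$ follow a winning strategy in the justification game of $\psi_{x_0}$. Every state occurring in $\psi_x$ lies in the range of $Q_x$. So in round $i\ge1$ there is a position $x_i$, at some point $w_i$ and with claim $(a_i,\theta_i)$, that $\forall$ can reach from $x_0$. This takes one step if $i=1$, and two steps, through priority $p_i$, if $i>1$.

In the game for $\bA$, at $(w_i,b_i)$, she plays $(\mathrm{id}\times\ell)[Q_{x_i}]$ together with the pairs $(w_{i+1},a_{i+1})$ and $(w_{i+1},b_{i+1})$ arising from all choices of $\forall$ in round $i+1$. This is legal by \eqref{e:image} and \eqref{e:lin}. If he picks $(w_{i+1},b_{i+1})$, she continues the justification game. If he picks $(w_{i+1},a_{i+1})$, she restarts from $x_{i+1}$. If he picks the image of some $y\in Q_{x_i}$, she restarts from $y$.

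An infinite match with finitely many restarts is good, by the justification game. Otherwise the restarting positions lie on a match that follows the strategy for $\bN$. Between two restarts, the match for $\bA$ meets $b_0,\dots,b_i$. If the restart is from $x_{i+1}$, the corresponding block of the match for $\bN$ has the same maximum. If it is from $y$, then $a_i$ takes the place of $b_i$ in that maximum (when $i\ge1$). So the match for $\bA$ dominates a good match.
\end{proof}

\begin{lemma}
Every pointed coalgebra accepted by $\bA$ is accepted by $\bN$.
\end{lemma}

\begin{proof}
Fix a positional winning strategy $(Z_x)$ for $\bA$. For each winning $x=(s,a)$, choose a member $\theta_x$ of the set $\Phi$ used there, and a witness $z_x\in\F Z_x$ for $(\sigma(s),\theta_x)$. Write $\langle x,\gamma,\epsilon\rangle$ for the position $(s,((a,\theta_x),\gamma,\epsilon))$.

We first describe how $\exists$ plays the justification game from $(a,\theta_x)$, ignoring the demands. Starting with $w_0=s$ and $a_0=b_0=a$, she keeps a point $w_i$ such that $(w_i,a_i)$ and $(w_i,b_i)$ are winning and $\theta_i=\theta_{(w_i,a_i)}$. She plays $E(Z)$ for $Z=Z_{(w_i,a_i)}\cup Z_{(w_i,b_i)}$, which is allowed by \eqref{e:lin}. She then takes for $w_{i+1}$ a point that $Z$ relates to both states chosen by $\forall$.

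Each position of round $i+1$ is offered by her strategy at one of the two positions of round $i$. Working backwards, each is reached from $x$ by a partial match that follows the strategy and whose $j$-th priority is $\preceq\Omega(b_j)$. By K\"onig's lemma the same holds for infinite matches, so she wins these.

Now we define her move at $\langle x,\gamma,\epsilon\rangle$, and likewise at the initial position. In $z_x$ replace each $y$ by $\langle y,-,0\rangle$. The play just described raises finitely many distinct demands. For each of them choose a partial match that raises it, and add one vector $\langle y,\gamma',1\rangle+\langle y,\gamma',2\rangle$, as follows.
\begin{itemize}
\item For a demand of round $1$, take $y=(w_1,a_1)$ and $\gamma'$ blank.
\item For a demand of round $i>1$, choose $0<j<i$ with $\Omega(b_j)=p_i$. Take $y=(w_j,b_j)$ and $\gamma'=(a_i,\theta_i)$, and remember $(w_i,a_i)$ as the \emph{target} of this duty.
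\end{itemize}
If her present duty $\gamma$ is not blank and is not already a demand of round $1$, add one more such vector, with $y$ its target and $\gamma'$ blank.

The added vectors vanish in $\F S$ and in $\F A$. They involve pairwise distinct states with $\epsilon\ne0$, so all these states occur in the projection $\psi\in\F N$. Hence $\psi$ is a transition, and the positions with coefficient $1$ form a legal move.

Consider an infinite match played in this way. We expand it to a match that follows $(Z_x)$. A position with a blank duty corresponds to its underlying position. A position with a duty, of priority $p_i$, is replaced by a block from one of the partial matches found above. If the next position is its target, we use rounds $1,\dots,i-1$ of a partial match leading to $(w_i,a_i)$. Otherwise we use rounds $1,\dots,j$ of one leading to $(w_j,b_j)$. In both cases the maximum of the block is $\preceq p_i$. So the match for $\bN$ dominates a good match.
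\end{proof}

\section{Conclusions \& Questions}\label{s:concl}

The cost of simulation is the same for all branching functors that preserve weak pullbacks, and Theorem~\ref{t:size} gives its logarithm asymptotically for every index $k\ge2$. The two bounds still differ by a factor $(k\log n)^{O(n)}$. The logarithm comes from the sources in Section~\ref{s:low}, and we do not know whether it can be removed.

Theorems~\ref{t:nec} and~\ref{t:ex} show that weak pullback preservation is necessary once simulation has to coexist with products or intersections, and that it is not necessary for simulation alone. We have not characterized the functors with the simulation property alone; Proposition~\ref{p:surj} gives a necessary condition. For functors that are not finitary, the arguments of Section~\ref{s:nec} still apply to pullbacks of finite sets, but they say nothing about infinite ones.

\end{document}
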